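\documentclass[12pt]{article}
\usepackage{a4}
\usepackage[british]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\setlist{nosep}
\setlist[enumerate,1]{label=(\arabic*)}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{K_{m\times s}}

\begin{document}
\title{Forbidden induced pairs for linear and Ramsey-type bounds on the chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every forest $T$ and every complete multipartite graph $Y$,
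all $\{T,Y\}$-free graphs satisfy $\chi\le C\cdot R(\alpha(Y),\omega+1)$,
where $C$ depends only on $T$ and $Y$, and $R$ is the Ramsey number.
This answers a question of Nguyen and Oum, and the bound is tight up to the constant
whenever $\alpha(T)\ge\alpha(Y)$.
We also show that forbidding an induced matching and the complement of a forest gives $\chi\le C\omega$.
Consequently, we characterise the pairs $\{X,Y\}$ giving a linear binding function
whenever one of the two graphs is complete multipartite, is a disjoint union of complete graphs,
or has at most four vertices.
The main step is to split every $\{T,Y\}$-free graph into a graph of small degeneracy
and a graph whose clique number is bounded in terms of $T$ and $Y$.
The first bound then follows with the aid of the recent proof of the Gy\'arf\'as--Sumner conjecture.
\end{abstract}

\section{Introduction}
\label{sIntro}

Which pairs of forbidden induced subgraphs keep the chromatic number close to the clique number?
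Chudnovsky, Kabela, Li and Vr\'ana~\cite{CKLV} determined the pairs which force the two numbers
to be equal (apart from finitely many exceptions).
The next question is which pairs force them to be within a constant factor.
Many such pairs have been found, usually one at a time and with small forbidden graphs;
see the survey of Schiermeyer and Randerath~\cite{SR}.
By a construction of Erd\H{o}s~\cite{E}, every such pair contains a forest and the complement of a forest.

Gy\'arf\'as~\cite{G} and Sumner~\cite{Sumner} conjectured that forbidding any forest
bounds the chromatic number by some function of the clique number.
Bounds which also depend on the number of vertices were obtained by
Nguyen, Scott and Seymour~\cite{NSS2} and by Bierbaumer and Buci\'c~\cite{BB}.
The conjecture was recently proved by Hodor, Illingworth, Micek and Steiner~\cite{HIMS}
in a Lean formalisation (see~\cite{CL}).
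This leaves the problem of how fast the binding functions grow.

Much of the work on this problem forbids a complete multipartite graph as well.
For instance, Scott and Seymour~\cite{SS} obtained polynomial bounds in this setting for trees of radius two.
Nguyen and Oum~\cite{NO} considered the bound
\[
\chi(G)\le C\cdot R(\alpha(Y),\omega(G)+1)
\]
for $\{T,Y\}$-free graphs $G$, where $T$ is a forest and $Y$ is complete multipartite.
They proved it when every component of $T$ is a broom.
They also proved it when $Y$ is bipartite, a case which follows from a theorem of
Fox, Nenadov and Pham~\cite{FNP} too.
They asked whether it holds for all $T$ and $Y$,
and they noted that this would unify their two results and the Gy\'arf\'as--Sumner conjecture.

As the main result, we answer this question in the affirmative (see Theorem~\ref{main}).
In particular, forbidding any forest and any graph $K_{2,\dots,2}$ gives a linear binding function.
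We show that the complementary pairs give a linear binding function as well (see Theorem~\ref{mainDual}).
This includes, up to the constants, the linear bounds known for $2K_2$-free graphs
with one more forbidden graph, such as those of Brause, Randerath, Schiermeyer and Vumar~\cite{BRSV}.
Together, the two results show that the necessary condition above
is sufficient for a large collection of pairs (see Theorem~\ref{mainPairs}).

Section~\ref{sPre} fixes the notation and lists the results we use.
The main results are stated in Section~\ref{sMain} and discussed in Section~\ref{sOne}.
Section~\ref{sForb} contains the core of the argument:
a constant fraction of the graph splits into pieces, each inside the neighbourhood of a vertex.
In Section~\ref{sSparse}, we turn this into the splitting mentioned in the abstract,
and in Section~\ref{sCover}, we use the splitting to cover graphs by cliques.
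Section~\ref{sFam} excludes the remaining pairs, and Section~\ref{sProving} completes the proofs.

\section{Notation}
\label{sPre}

All graphs are finite and simple.
A graph is \emph{$\{X,Y\}$-free} if it has no induced subgraph isomorphic to $X$ or to $Y$.
We write $\chi$, $\omega$ and $\alpha$ for the chromatic, clique and independence numbers,
$N(v)$ and $N[v]$ for the open and closed neighbourhoods, and $[n]$ for $\{1,\dots,n\}$.
A class is \emph{linearly $\chi$-bounded} if its graphs satisfy $\chi\le C\omega$ for some constant $C$.
An \emph{antiforest} is the complement of a forest.
The graph $\KK$ is the complete multipartite graph with $m$ parts of size $s$,
and $Z_1$ is the triangle with a pendant edge.
The \emph{Ramsey number} $R(s,\ell)$ is the least $n$ such that every graph on $n$ vertices has
an independent set of size $s$ or a clique of size $\ell$.
Thus $R(1,\ell)=1$ and $R(2,\ell)=\ell$.

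A \emph{weighted graph} has a positive real weight $w(v)$ on each vertex $v$.
We write $w(X)$ for the total weight of a set $X$, and $w(G)$ for $w(V(G))$.
A graph is \emph{$d$-sparse} if each of its subgraphs has at most $d$ times as many edges as vertices.
A $d$-sparse graph can be coloured greedily with at most $2d+1$ colours,
and the union of a $d$-sparse and a $d'$-sparse graph is $(d+d')$-sparse.

We use the following results.
The first is due to R\"odl~\cite{Rodl} (we state its usual maximum degree form),
the second to Wagon~\cite{W}, and the third to Hodor et al.~\cite{HIMS}.

\begin{theorem}\label{rodl}
For every graph $H$ and $\eps>0$, there is $\delta>0$ such that every $H$-free graph $G$ has a set $X$
of at least $\delta|V(G)|$ vertices for which $G[X]$ or its complement has maximum degree at most $\eps|X|$.
\end{theorem}

\begin{theorem}\label{wagon}
For all $m$ and $k$, the $\{mK_2,K_k\}$-free graphs have bounded chromatic number.
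\end{theorem}

\begin{theorem}\label{GS}
For every forest $T$ and every $k$, the $\{T,K_k\}$-free graphs have bounded chromatic number.
\end{theorem}

In Section~\ref{sProving}, we also use that $P_4$-free graphs are perfect~\cite{Seinsche},
and that every connected $Z_1$-free graph is $K_3$-free or complete multipartite~\cite{O}.

\section{Main results}
\label{sMain}

Every complete multipartite graph $Y$ is an induced subgraph of $\KK$ for $s=\alpha(Y)$ and some $m$.
Hence the following theorem answers the question of Nguyen and Oum.

\begin{theorem}\label{main}
For every forest $T$ and all positive integers $m$ and $s$, there is $C$ such that
every $\{T,\KK\}$-free graph $G$ satisfies
$\chi(G)\le C\cdot R(s,\omega(G)+1)$.
\end{theorem}

For $s=2$, the bound is linear. The same is true when both forbidden graphs are complemented.

\begin{theorem}\label{mainDual}
For every forest $T$ and every positive integer $m$,
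the class of $\{mK_2,\overline T\}$-free graphs is linearly $\chi$-bounded.
\end{theorem}

The two theorems lead to the following characterisation.

\begin{theorem}\label{mainPairs}
Let $\{X,Y\}$ be a pair of graphs, one of which is complete multipartite,
or is a disjoint union of complete graphs, or has at most four vertices.
The class of $\{X,Y\}$-free graphs is linearly $\chi$-bounded if and only if
at least one of $X,Y$ is a forest and at least one of $X,Y$ is an antiforest.
\end{theorem}

All three results rest on the next one.

\begin{theorem}\label{mainSplit}
For every forest $T$ and all positive integers $m$ and $s$, there are integers $k$ and $C$ such that
the following holds for every $\{T,\KK\}$-free graph $G$ and every integer $R\ge R(s,\omega(G)+1)$.
\begin{enumerate}
\item For every choice of weights, $G$ has an independent set of weight at least $w(G)/(CR)$.
\item $G$ has a $CR$-sparse subgraph $H$ such that every clique of size $k$ in $G$ contains an edge of $H$.
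\end{enumerate}
\end{theorem}

\section{Additional commentary on the main results}
\label{sOne}

The bound of Theorem~\ref{main} has the right order whenever $s\ge2$ and $\alpha(T)\ge s$.
Indeed, there is a graph on $R(s,\omega+1)-1$ vertices
with no independent set of size $s$ and no clique of size $\omega+1$.
It is $\{T,\KK\}$-free, and it needs at least $(R(s,\omega+1)-1)/(s-1)$ colours.

In Theorem~\ref{mainPairs}, `four' cannot be replaced by `five'.
Substituting $C_5$ repeatedly into itself gives $\{P_5,\overline{P_5}\}$-free graphs on $5^n$ vertices
with $\alpha=\omega=2^n$, and so with $\chi\ge(5/2)^n$ (see~\cite{FGMT}).
We do not obtain a characterisation for arbitrary pairs.

The proofs of Theorems~\ref{mainDual} and~\ref{mainSplit} do not use Theorem~\ref{GS}.
The proof of Theorem~\ref{main} uses it once, for the same forest $T$
and for the constant $k$ of Theorem~\ref{mainSplit}, and the proof of Theorem~\ref{mainPairs} uses it too.
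Some such input is unavoidable, since the case $s=1$ of Theorem~\ref{main} is Theorem~\ref{GS}.
What we add is that the behaviour at one fixed clique number determines the order of growth for all clique numbers.
We use only the statement of~\cite{HIMS}, and we have not compared our method with its proof.

Let us outline the argument of Section~\ref{sForb}.
Suppose that no vertex can be joined to the roots of many trees from a given family
so that the result is an induced tree.
We then find a heavy set with an ordering in which no tree of the family has its root first.
The obstacle to an induction is that the larger trees must again have their roots first,
in orderings which were fixed earlier.
We get around this in two steps.
We construct many orderings and only ask for the root to come first in some of them.
Moreover, we allow the root of the larger tree to be either the new vertex or one of the old roots.
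One of these vertices comes first in a constant fraction of the relevant orderings,
and every choice makes progress towards $T$.

Several ingredients have predecessors.
Trees whose root comes before the other vertices are used, in different forms,
by Chudnovsky, Scott, Seymour and Spirkl~\cite{CSSS} and by Nguyen, Scott and Seymour~\cite{NSS1}.
Discarding the vertices with many neighbours in a set of candidates, at a cost controlled by the maximum degree,
comes from~\cite{NSS2}.
A random selection of blocks is used to remove conflicts in~\cite{BB}.
The induction on $m$ through common neighbourhoods of independent sets is as in~\cite{NO}.

\section{Structure given by forbidden subgraphs}
\label{sForb}

The aim of this section is the following proposition.
Its proof is given at the end of the section.

\begin{prop}\label{local}
For every forest $T$ and all positive integers $m$ and $s$, there are a positive integer $M$ and $c>0$
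with the following property.
Let $G$ be a weighted $\{T,\KK\}$-free graph, $R\ge R(s,\omega(G)+1)$ and $\rho\ge R/c$.
Then there are a set $W$ with $w(W)\ge c\,w(G)$, an integer $p$ with $0\le p\le M$,
and maps $f_1,\dots,f_p\colon W\to V(G)$ such that
\begin{enumerate}
\item $f_a(v)$ is adjacent to $v$ for all $a\in[p]$ and $v\in W$;
\item the union of the images of the maps has weight at most $2Mw(G)/\rho$;
\item the edges $uv$ of $G[W]$ with $f_a(u)\ne f_a(v)$ for every $a\in[p]$ form a $2\rho$-sparse graph.
\end{enumerate}
\end{prop}

We begin with a simple consequence of forbidding $\KK$.

\begin{obs}\label{nonneighbour}
Let $G$ be a weighted $\KK$-free graph and $R\ge R(s,\omega(G)+1)$.
Let $Q$ be a non-empty set of vertices, each of weight at most $w(Q)/(2R)$.
Then some $u\in Q$ satisfies $w(Q\sm N(u))>w(Q)/(2ms)$.
\end{obs}

\begin{proof}
Suppose not.
Then the common neighbourhood in $Q$ of any set of at most $ms$ vertices of $Q$ has weight at least $w(Q)/2$.
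Hence it has at least $R$ vertices, and it contains an independent set of size $s$.
We can therefore choose $m$ independent sets of size $s$,
each in the common neighbourhood of the previous ones, a contradiction.
\end{proof}

Next, we describe the trees which we shall find.

\begin{definition}\label{dTrees}
Fix an integer $b\ge2$.
The family $\TT_0$ consists of the rooted tree on one vertex.
A member of $\TT_{n+1}$ is obtained by taking $b$ disjoint trees, each isomorphic to a member of $\TT_n$,
adding a vertex $y$ adjacent to their roots $r_1,\dots,r_b$,
and choosing any one of $y,r_1,\dots,r_b$ as the root.
\end{definition}

\begin{lemma}\label{trees}
Let $T$ be a forest on $d\ge1$ vertices and $b=d+1$.
Every member of $\TT_{d^2}$ contains $T$ as an induced subgraph.
\end{lemma}

\begin{proof}
We say that a rooted tree is \emph{$h$-full} if it has a subtree, with the same root,
which is a complete $d$-ary tree of depth $h$.
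Every rooted tree is $0$-full.
Suppose that all members of $\TT_n$ are $h$-full.
We show by induction on $i\le d$ that every member of $\TT_{n+i}$ is $h$-full
and that its root has at least $i$ children whose subtrees are $h$-full.

Consider a member of $\TT_{n+i}$ with $i\ge1$.
If its root is $y$, then the root has $b$ children with $h$-full subtrees, and both assertions hold.
If its root is $r_j$, then the tree is $h$-full, and $r_j$ keeps its $i-1$ children with $h$-full subtrees.
It also gains the child $y$.
The subtree at $y$ is $h$-full, since $y$ has $d$ children with $h$-full subtrees.

Thus all members of $\TT_{n+d}$ are $(h+1)$-full, and so all members of $\TT_{d^2}$ are $d$-full.
Joining a new root to one vertex in each component of $T$ gives a subtree of the complete $d$-ary tree of depth $d$.
Since a subtree of a tree is induced, the lemma follows.
\end{proof}

\begin{definition}\label{dBouquet}
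A \emph{tree of $G$} is an induced subgraph of $G$ which is a tree.
Given partitions $\PP_1,\dots,\PP_p$ of $V(G)$, we call their parts \emph{cells}.
Parts of different partitions count as different cells, so every vertex lies in exactly $p$ cells.
A tree of $G$ is \emph{rainbow} if no cell contains two of its vertices.

Let $\FF$ be a family of rooted trees of $G$.
A \emph{bouquet} of $\FF$ is a rainbow tree of $G$ which consists of $b$ disjoint members of $\FF$
and one further vertex, adjacent to their roots.

A rooted tree is \emph{root-first} in an ordered partition
if its root lies in an earlier part than each of its other vertices.
\end{definition}

The following lemma produces one ordering.
It is important that this ordering works for many families at once.

\begin{lemma}\label{round}
For all positive integers $m,s,b,t,q$ and every integer $p\ge0$, there is $c\in(0,1)$ with the following property.
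Let $G$ be a weighted $\KK$-free graph, $R\ge R(s,\omega(G)+1)$ and $\rho\ge R/c$.
Let $\PP_1,\dots,\PP_p$ be partitions of $V(G)$.
Let $\FF_1,\dots,\FF_q$ be (possibly empty) families of rainbow rooted trees of $G$ on at most $t$ vertices,
such that no family has a bouquet.
Then there is a set $W$ with $w(W)\ge c\,w(G)$ which satisfies one of the following.
\begin{enumerate}
\item The edges of $G[W]$ whose ends share no cell form a $2\rho$-sparse graph.
\item There are an ordered partition $(B_1,\dots,B_n)$ of $W$ and vertices $y_1,\dots,y_n$ of $G$
such that $B_i\subseteq N(y_i)$ for every $i$, and $\sum_i w(y_i)\le 2w(G)/\rho$,
and no member of $\FF_1\cup\dots\cup\FF_q$ contained in $W$ is root-first in this partition.
\end{enumerate}
\end{lemma}

\begin{proof}
We set
\[
\gamma=\tfrac12(8ms)^{-qb},\qquad
\eps=\frac{\gamma}{4t(p+1)},\qquad
L=p+\lceil p/\eps\rceil,
\]
\[
K=1+\frac{2pL+2}{\eps}+(qbt+1)(L+p+2),\qquad
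c=\min\Bigl\{\eps,\ \frac{\gamma}{4K}\,2^{-p-K}\Bigr\}.
\]
We start with $X=V(G)$ and remove vertices from $X$ in steps until it is empty.
Some of the removed vertices are put into a set $W_0$ or into \emph{blocks},
and each of these receives a \emph{list} of at most $K$ cells.

At the beginning of each step, we define for every $x\in X$
\[
d(x)=\min_{\CC}\ w\Bigl((N(x)\cap X)\sm\bigcup\CC\Bigr),
\]
where $\CC$ ranges over the sets of at most $L$ cells, and we let $\CC(x)$ attain the minimum.
If some $v\in X$ satisfies $d(v)\le\rho\,w(v)$, then we move $v$ from $X$ to $W_0$,
give it the list $\CC(v)$, and end the step.

Otherwise, we choose $y\in X$ maximising $d(y)$, and we let $\Delta=d(y)$.
Every $v\in X$ then satisfies
\begin{equation}\label{eLight}
w(v)<\Delta/\rho\le\eps\Delta/R.
\end{equation}
In this case, the step creates a block inside $N(y)$. We construct it in three claims.

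\begin{claim}\label{cA}
There is a set $A\subseteq N(y)\cap X$ with $\Delta/2\le w(A)\le\Delta$ which avoids the cells containing $y$
and meets every cell in weight at most $2\eps\Delta$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cA}]
We add vertices to $A$ one at a time while $w(A)<\Delta/2$.
At each moment, at most $p/\eps$ cells meet $A$ in weight at least $\eps\Delta$.
Together with the cells containing $y$, these are at most $L$ cells.
The neighbours of $y$ in $X$ outside these cells have weight at least $\Delta$,
so one of them is not yet in $A$, and we add it.
The upper bounds follow from~\eqref{eLight}.
\end{proof}

Let $D$ be the set of all $x\in X$ with $w(N(x)\cap A)\ge\eps\Delta$.
For a vertex $x$, let $N^*(x)$ be the union of $N[x]$ and the cells containing $x$.
For a tree $S$, let $N^*(S)$ be the union of the sets $N^*(x)$ over its vertices.
We say that a subset of $X$ is \emph{$\ell$-small} if it is covered by at most $\ell$ cells
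together with a subset of $X$ of weight at most $\ell\Delta$.

\begin{claim}\label{cSmall}
The set $D$ is $(2pL+2)/\eps$-small, and $N^*(x)\cap X$ is $(L+p+2)$-small for every $x\in X$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cSmall}]
The second statement holds since $d(x)\le\Delta$ and $w(x)\le\Delta$.
For the first, consider $x\in D$.
One possibility is that the neighbours $a\in A$ of $x$ with $x\notin\bigcup\CC(a)$ have weight at least $\eps\Delta/2$.
Since $\sum_{a\in A}w(a)d(a)\le\Delta^2$, such vertices $x$ have total weight at most $2\Delta/\eps$.
Otherwise, one of the $p$ cells containing $x$ belongs to $\CC(a)$
for a set of vertices $a\in A$ of weight at least $\eps\Delta/(2p)$.
Since $\sum_{a\in A}w(a)|\CC(a)|\le L\Delta$, there are at most $2pL/\eps$ such cells.
\end{proof}

\begin{claim}\label{cBlock}
There are a $K$-small set $Z$ with $A\subseteq Z\subseteq X$ and a set $B\subseteq A$ with $w(B)\ge\gamma\Delta/2$
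such that no member of $\FF_1\cup\dots\cup\FF_q$ has its root in $B$ and all its other vertices in $X\sm Z$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cBlock}]
We let $A_0=A$ and $Z_0=(A\cup D\cup N^*(y))\cap X$.
Given $A_i$ and $Z_i$, we call a member of $\FF_1\cup\dots\cup\FF_q$ \emph{available}
if its root is in $A_i$ and its other vertices are in $X\sm Z_i$.
Let $Q_i$ be the set of roots of the available trees.
If $w(Q_i)\le w(A_i)/2$, then we stop and take $B=A_i\sm Q_i$ and $Z=Z_i$.
Otherwise, we choose $u\in Q_i$ maximising $w(Q_i\sm N(u))$ and an available tree $S_i$ with root $u$, and we let
\[
A_{i+1}=A_i\sm N^*(S_i),\qquad Z_{i+1}=Z_i\cup(N^*(S_i)\cap X).
\]

The chosen trees are pairwise disjoint, no edge joins two of them, and no two of them meet the same cell.
None of them meets a cell containing $y$, and $y$ is adjacent exactly to their roots.
Thus any $b$ of them from the same family would form a bouquet together with $y$.
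Hence fewer than $qb$ trees are chosen, and the final set $Z$ is $K$-small by Claim~\ref{cSmall}.

It remains to show that $w(A_i)\ge\frac12(8ms)^{-i}\Delta$ for each $i$, since this is at least $\gamma\Delta$.
The inequality holds for $i=0$.
Suppose that it holds for $i$ and that $S_i$ is chosen.
Then $w(Q_i)>\gamma\Delta/2$, so Observation~\ref{nonneighbour} applies to $Q_i$ by~\eqref{eLight}.
It gives $w(A_i\sm N(u))\ge w(A_i)/(4ms)$.
The vertex $u$ has weight at most $\eps\Delta$.
Every other vertex of $S_i$ lies outside $A\cup D$,
so its closed neighbourhood meets $A$ in weight less than $\eps\Delta$.
The cells meeting $S_i$ cover weight at most $2tp\eps\Delta$ of $A$.
Therefore
\[
w(A_{i+1})\ge\frac{w(A_i)}{4ms}-t(2p+1)\eps\Delta
\ge(8ms)^{-(i+1)}\Delta-\gamma\Delta
\ge\tfrac12(8ms)^{-(i+1)}\Delta. \qedhere
\]
\end{proof}

We cover $Z$ by a set $\CC$ of at most $K$ cells and a set $Z'$ of weight at most $K\Delta$,
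where $A\subseteq Z'\subseteq X$ (the definition of $K$ allows for including $A$).
We declare $B$ to be a block with \emph{label} $y$, give each of its vertices the list $\CC$,
and remove $Z'$ from $X$.
This ends the step.

Each step which creates a block removes weight between $\Delta/2$ and $K\Delta$.
Its block has weight at least $\gamma\Delta/2$, and its label has weight less than $\Delta/\rho$.
Consequently, the weights of the labels sum to at most $2w(G)/\rho$.
Furthermore, either $w(W_0)\ge w(G)/2$, or the blocks have total weight at least $\gamma w(G)/(4K)$.

We now make each cell \emph{active} independently with probability $1/2$.
A vertex $u$ with a list \emph{survives} if every cell containing $u$ is active
and every other cell on its list is inactive.
This happens with probability at least $2^{-p-K}$.
The definition gives the following property.
\begin{itemize}
\item[($*$)] If $u$ and $v$ survive and share no cell, then $v$ lies in no cell on the list of $u$.
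\end{itemize}

Suppose first that $w(W_0)\ge w(G)/2$.
We fix an outcome in which the surviving vertices of $W_0$ form a set $W'$ of weight at least $2^{-p-K}w(W_0)$,
and we order $W'$ by the time of removal.
Let $G'$ be the graph on $W'$ formed by the edges whose ends share no cell.
By ($*$), the later neighbours of a vertex $u$ in $G'$ have weight at most $\rho\,w(u)$.
If $e(v)$ denotes the number of earlier neighbours of $v$ in $G'$, then it follows that
$\sum_{v\in W'}w(v)e(v)\le\rho\,w(W')$.
Hence the set $W$ of vertices with $e(v)\le2\rho$ has weight at least $w(W')/2$, and it satisfies~(1).

In the other case, we fix an outcome in which the surviving vertices of the blocks form a set $W$
of weight at least $c\,w(G)$.
We partition $W$ according to the blocks, in the order of their creation.
Suppose that a tree from one of the families is contained in $W$ and is root-first,
and consider the step which created the block $B$ containing its root.
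The other vertices of the tree lie in later blocks, and so in $X\sm Z'$.
Since the tree is rainbow, ($*$) shows that they lie in no cell of $\CC$.
Thus they lie in $X\sm Z$, contrary to Claim~\ref{cBlock}.
Hence $W$ satisfies~(2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
We can assume that $G$ is non-empty.
Let $d=|V(T)|$, $b=d+1$ and $n_0=d^2$, and let $t$ be the number of vertices of a member of $\TT_{n_0}$.
We set $M=(b+2)^{n_0}$ and $q=n_02^M$.
Let $c_0$ be the least of the constants given by Lemma~\ref{round} for $p=0,\dots,M-1$, and let $c=c_0^M$.

We construct sets $V(G)=U_1\supseteq U_2\supseteq\dots$ and an ordered partition $\PP_i$ of each $U_{i+1}$.
Suppose that $U_i$ and $\PP_1,\dots,\PP_{i-1}$ are given, and restrict these partitions to $U_i$.
For $0\le n\le n_0$ and $A\subseteq[i-1]$, let $\FF_i(n,A)$ be the family of rooted trees of $G[U_i]$ which are
\begin{itemize}
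\item isomorphic, as rooted trees, to a member of $\TT_n$,
\item rainbow with respect to $\PP_1,\dots,\PP_{i-1}$, and
\item root-first in $\PP_a$ for every $a\in A$.
\end{itemize}
If $i\le M$, then we apply Lemma~\ref{round} to $G[U_i]$, to these partitions,
and to all those families $\FF_i(n,A)$ with $n<n_0$ which have no bouquet.
If outcome~(2) holds, then its set and its ordered partition become $U_{i+1}$ and $\PP_i$.

If outcome~(1) holds for a set $W$, then we are done.
Indeed, we take $p=i-1$, and we let $f_a(v)$ be the label of the part of $\PP_a$ containing $v$.
Items (1) and (2) of the proposition are immediate,
and item (3) holds since two vertices in a common part of $\PP_a$ have the same value of $f_a$.

So suppose that outcome~(2) holds for every $i\le M$.
We show by induction on $n\le n_0$ that some family $\FF_i(n,A)$ with $|A|\ge(b+2)^{n_0-n}$ is non-empty.
For $n=n_0$, this contradicts Lemma~\ref{trees}, since $G$ is $T$-free.

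For $n=0$, any vertex of $U_{M+1}$ is a member of $\FF_{M+1}(0,[M])$.
Now let $n<n_0$ and $S\in\FF_i(n,A)$, where $|A|\ge(b+2)^{n_0-n}$.
Let $j$ be the largest element of $A$, and let $A^-=A\sm\{j\}$.
The tree $S$ belongs to $\FF_j(n,A^-)$, it is contained in $U_{j+1}$, and it is root-first in $\PP_j$.
By outcome~(2), the family $\FF_j(n,A^-)$ was not among those to which we applied Lemma~\ref{round}.
Thus it has a bouquet $S'$ in $G[U_j]$.

Let $r_1,\dots,r_b$ be the roots of the trees forming $S'$, and let $y$ be its remaining vertex.
Consider $a\in A^-$.
Since $S'$ is rainbow, the vertices $y,r_1,\dots,r_b$ lie in distinct parts of $\PP_a$.
Each of the $b$ trees is root-first in $\PP_a$,
so the earliest of these $b+1$ vertices comes before all other vertices of $S'$.
One of the $b+1$ vertices is the earliest for all $a$ in a set $A'\subseteq A^-$ with
\[
|A'|\ge\frac{|A|-1}{b+1}\ge(b+2)^{n_0-n-1}.
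\]
Rooted at this vertex, $S'$ belongs to $\FF_j(n+1,A')$. This completes the induction.
\end{proof}

\section{Showing sparseness}
\label{sSparse}

In this section, we prove the following.

\begin{prop}\label{sparse}
For every forest $T$ and all positive integers $m$ and $s$, there are $c_m,C_m>0$ with the following property.
If $G$ is a weighted $\{T,\KK\}$-free graph and $R\ge R(s,\omega(G)+1)$ is an integer,
then $G$ has a $C_mR$-sparse induced subgraph of weight at least $c_mw(G)$.
\end{prop}

The vertices $f_a(v)$ in Proposition~\ref{local} are light,
so the proposition can be applied many times with disjoint images.
The next lemma selects a few of these applications in which the images form independent sets.

\begin{lemma}\label{tuples}
For all positive integers $m,s,N$ and every integer $p\ge0$, there is $\delta>0$ with the following property.
Let $G$ be $\KK$-free and $R\ge R(s,\omega(G)+1)$.
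Let $\Omega$ be a finite set with $|\Omega|\ge R/\delta$, and let $g_1,\dots,g_p\colon\Omega\to V(G)$ be injective.
Then at least $\delta|\Omega|^N$ tuples $(i_1,\dots,i_N)\in\Omega^N$ are such that, for every $a\in[p]$,
the vertices $g_a(i_1),\dots,g_a(i_N)$ are distinct and pairwise non-adjacent.
\end{lemma}

\begin{proof}
We can assume that $p\ge1$.
We call a set $\Omega'\subseteq\Omega$ \emph{$\eps$-good} for a map $g$ if, for every $i\in\Omega'$,
at most $\eps|\Omega'|$ elements $j\in\Omega'$ satisfy $g(j)\in N[g(i)]$.

Let $\eps\le1/(2ms)$, and consider one injective map.
Theorem~\ref{rodl}, applied to its image with $\eps/2$, gives a set $X$ of at least $\delta_0|\Omega|$ vertices,
where $\delta_0$ depends only on $m$, $s$ and $\eps$.
If $|\Omega|/R$ is large enough, then $|X|\ge\max\{2R,2/\eps\}$.
If the complement of $G[X]$ had maximum degree at most $\eps|X|/2$,
then every $u\in X$ would satisfy $|X\sm N(u)|\le\eps|X|$, contrary to Observation~\ref{nonneighbour}.
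Hence $G[X]$ has maximum degree at most $\eps|X|/2$, and the preimage of $X$ is $\eps$-good.

By induction on $p$, if $|\Omega|/R$ is large enough,
then a constant fraction of $\Omega$ forms a set $\Omega'$ which is $\eps$-good for all $p$ maps.
Indeed, we first take a set which is $\eps\delta_0$-good for $g_1,\dots,g_{p-1}$,
and we apply the previous paragraph to $g_p$ on this set.
For $\eps=1/(2pN^2ms)$, a uniformly random tuple from $(\Omega')^N$ fails the required condition
with probability at most $pN^2\eps\le1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sparse}]
We fix $T$ and $s$ and use induction on $m$.
If $m=1$, then $G$ has fewer than $R$ vertices, and so it is $R$-sparse.
Let $m\ge2$, and let $M$ and $c$ be given by Proposition~\ref{local}.
Let $N=Ms$, and let $\delta$ be the least of the constants given by Lemma~\ref{tuples} for $p=0,\dots,M$.
We choose an integer $\lambda$ with $\lambda\ge1/c$ and $\lambda\ge4(M+1)/(c\delta)$,
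and we set $n=\lambda R$ and $\rho=4Mn$.

We apply Proposition~\ref{local} $n$ times with this $\rho$.
After each application, we delete the images of its maps from the graph.
Each deletion removes weight at most $w(G)/(2n)$, so the graph always keeps at least half of its weight.
Thus the $i$-th application gives a set $W_i$ of weight at least $c\,w(G)/2$,
some maps $f^i_a$, and a $2\rho$-sparse graph $H_i$ as in item~(3).
Maps from different applications have disjoint images.
There is a set $\Omega\subseteq[n]$ of at least $n/(M+1)$ applications which give the same number $p$ of maps.

For a vertex $v$, let $\Omega_v$ be the set of all $i\in\Omega$ with $v\in W_i$.
We have $\sum_vw(v)|\Omega_v|\ge c|\Omega|w(G)/2$,
so the vertices with $|\Omega_v|\ge c|\Omega|/4$ have weight at least $c\,w(G)/4$.
Each such vertex satisfies $|\Omega_v|\ge R/\delta$,
and Lemma~\ref{tuples} applies to the injective maps $i\mapsto f^i_a(v)$ on $\Omega_v$.
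Averaging over $\Omega^N$, we find a tuple $(i_1,\dots,i_N)$ and a set
$W\subseteq W_{i_1}\cap\dots\cap W_{i_N}$ of weight at least $\delta(c/4)^{N+1}w(G)$ with the following property.
For all $v\in W$ and $a\in[p]$, the vertices $f^{i_1}_a(v),\dots,f^{i_N}_a(v)$ are distinct and pairwise non-adjacent.

For each $a\in[p]$ and each set $J\subseteq[N]$ of size $s$,
we partition $W$ according to the values of the maps $f^{i_j}_a$ with $j\in J$.
Every part lies in the common neighbourhood of an independent set of size $s$,
and so it induces a $K_{(m-1)\times s}$-free graph.
There are at most $P=M\binom Ns$ such partitions, and we treat them one by one.
For each of them, we apply the induction hypothesis to what remains of every part,
and we keep the union of the resulting sets.
We end with a set $W'$ of weight at least $c_{m-1}^Pw(W)$ (we may assume that $c_{m-1}\le1$).
For each of the partitions, the edges of $G[W']$ inside its parts form a $C_{m-1}R$-sparse graph.

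Consider an edge $uv$ of $G[W']$ which belongs to none of $H_{i_1},\dots,H_{i_N}$.
For every $j\in[N]$, there is $a\in[p]$ with $f^{i_j}_a(u)=f^{i_j}_a(v)$.
Since $N=Ms$ and $p\le M$, the same $a$ occurs for at least $s$ values of $j$.
Hence $uv$ lies inside a part of one of the partitions.
We conclude that $G[W']$ is $(2\rho N+PC_{m-1}R)$-sparse,
and this is a constant multiple of $R$ since $\rho=4M\lambda R$.
\end{proof}

We can now prove the splitting theorem.

\begin{proof}[Proof of Theorem~\ref{mainSplit}]
Let $c=c_m$ and $d=C_mR$ be as in Proposition~\ref{sparse}.
Item~(1) follows by colouring the subgraph given by the proposition with at most $2d+1$ colours
and taking the heaviest colour class.

We show (2).
The proposition also holds for non-negative weights, since we can delete the vertices of weight zero.
By the minimax theorem, there is a random set $W$ such that $G[W]$ is always $d$-sparse
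and every vertex belongs to $W$ with probability at least $c$.
Let $H$ consist of the edges of $G$ for which both ends belong to $W$ with probability at least $c^2/2$.

For every set $X$ of vertices, $G[X\cap W]$ has at most $d|X|$ edges.
Taking expectations, we see that $H[X]$ has at most $2d|X|/c^2$ edges.
Thus $H$ is $(2d/c^2)$-sparse.

Let $Q$ be a clique of size $k=\lceil2/c\rceil$, and let $\xi=|Q\cap W|$.
The expectation of $\xi$ is at least $ck\ge2$.
By convexity, the expectation of $\xi(\xi-1)$ is at least
\[
ck(ck-1)\ge\frac{c^2k^2}{2}>\frac{c^2}{2}\,k(k-1).
\]
Hence some two vertices of $Q$ both belong to $W$ with probability greater than $c^2/2$,
and they form an edge of $H$.
\end{proof}

\section{Showing clique covers}
\label{sCover}

The following proposition is Theorem~\ref{mainDual} stated for the complementary graphs.

\begin{prop}\label{cover}
For every forest $T$ and every positive integer $m$, there is $C'$ such that
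the vertices of every $\{T,K_{m\times2}\}$-free graph $G$ can be covered by at most $C'\alpha(G)$ cliques.
\end{prop}

\begin{proof}
Enlarging $T$ if necessary, we can assume that it is a tree on at least three vertices.
Let $k$ and $C$ be given by Theorem~\ref{mainSplit} for $s=2$, and let
\[
\ell=8kC,\qquad \eps=\frac1{2C(\ell+1)}.
\]
By Theorem~\ref{wagon}, there is $h$ such that every $K_{m\times2}$-free graph of independence number at most $1/\eps$
can be covered by $h$ cliques.
Let $G$ be non-empty and $\alpha=\alpha(G)$.
We show that deleting at most $\ell h\alpha$ cliques leaves a graph of independence number at most $\alpha/2$.
Repeating this proves the proposition with $C'=2\ell h$.

\begin{claim}\label{cFrac}
There are numbers $x_Q\ge0$, indexed by the cliques $Q$ of $G$, such that $\sum_Qx_Q\le2C\alpha$
and $\sum_{Q\ni v}x_Q=1$ for every vertex $v$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cFrac}]
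Consider non-negative integer weights $w$, not all zero,
and let $G'$ be obtained from $G$ by replacing each vertex $v$ with a clique of size $w(v)$.
Neither $T$ nor $K_{m\times2}$ has two vertices with the same closed neighbourhood,
so $G'$ is $\{T,K_{m\times2}\}$-free.
Item~(1) of Theorem~\ref{mainSplit} gives
\[
\alpha\ge\alpha(G')\ge\frac{w(G)}{C(\omega(G')+1)}\ge\frac{w(G)}{2C\omega(G')},
\]
and $\omega(G')$ is the maximum weight of a clique of $G$.
By linear programming duality, there is a fractional cover of $V(G)$ by cliques of total value at most $2C\alpha$.
Moving value from cliques to their subsets, we can make every vertex covered exactly once.
\end{proof}

For vertices $u$ and $v$, let $\sigma(u,v)$ be the sum of $x_Q$ over the cliques containing both.
Let $B(u)$ be the set of all $v$ with $\sigma(u,v)\ge\eps$, and note that $u\in B(u)$.
A clique containing $u$ contains at most one vertex of any independent set.
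Hence $B(u)$ has no independent set of size greater than $1/\eps$, and it can be covered by $h$ cliques.

We let $G_1=G$.
For $i=1,\dots,\ell$, we choose a maximum independent set $I_i$ of $G_i$,
and we obtain $G_{i+1}$ from $G_i$ by deleting $B(u)$ for every $u\in I_i$.
The deleted vertices are covered by at most $\ell h\alpha$ cliques.
Suppose that $\alpha(G_{\ell+1})>\alpha/2$, and let $Z=I_1\cup\dots\cup I_\ell$.
Then $|Z|>\ell\alpha/2$ and $\omega(G[Z])\le\ell$, and $\sigma(u,v)<\eps$ for all distinct $u,v\in Z$.

Item~(2) of Theorem~\ref{mainSplit} gives a subgraph $H$ of $G[Z]$ with at most $C(\ell+1)|Z|$ edges
such that every clique of size $k$ in $G[Z]$ contains an edge of $H$.
Every clique $Q$ of $G$ contains at least $|Q\cap Z|-k$ edges of $H$,
since deleting one end of each such edge leaves fewer than $k$ vertices of $Q\cap Z$.
Therefore
\[
|Z|-2kC\alpha\le\sum_Qx_Q\bigl(|Q\cap Z|-k\bigr)\le\sum_{uv\in E(H)}\sigma(u,v)\le\eps C(\ell+1)|Z|=\frac{|Z|}2.
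\]
Thus $|Z|\le4kC\alpha=\ell\alpha/2$, a contradiction.
\end{proof}

\section{Discussing all remaining pairs}
\label{sFam}

The necessity of the condition in Theorem~\ref{mainPairs} is well known, and it holds for all pairs.
We include the short argument.

\begin{obs}\label{necessary}
If the class of $\{X,Y\}$-free graphs is linearly $\chi$-bounded,
then one of $X,Y$ is a forest and one of $X,Y$ is an antiforest.
\end{obs}

\begin{proof}
By Erd\H{o}s~\cite{E}, for every $r$ there is a graph $G$, say on $n$ vertices,
with $\alpha(G)\le n/r$ and with girth greater than $\max\{3,|V(X)|,|V(Y)|\}$.
If neither $X$ nor $Y$ is a forest, then $G$ is $\{X,Y\}$-free, while $\omega(G)\le2$ and $\chi(G)\ge r$.
If neither is an antiforest, then $\overline G$ is $\{X,Y\}$-free,
while $\omega(\overline G)\le n/r$ and $\chi(\overline G)\ge n/2$.
\end{proof}

\section{Proving the main results}
\label{sProving}

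Theorem~\ref{mainSplit} was proved in Section~\ref{sSparse},
and Theorem~\ref{mainDual} follows from Proposition~\ref{cover} by taking complements.
It remains to prove Theorems~\ref{main} and~\ref{mainPairs}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $R=R(s,\omega(G)+1)$, and let $k$, $C$ and $H$ be given by Theorem~\ref{mainSplit}.
We partition $V(G)$ into at most $2CR+1$ sets, none of which contains an edge of $H$.
Each of these sets induces a $\{T,K_k\}$-free subgraph of $G$.
By Theorem~\ref{GS}, this subgraph can be coloured with $f$ colours, where $f$ depends only on $T$ and $k$.
Using disjoint sets of colours, we get $\chi(G)\le f(2CR+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainPairs}]
The `only if part' is Observation~\ref{necessary}.
We show the `if part', and we let $G$ be an $\{X,Y\}$-free graph.
A graph which is both a forest and an antiforest is an induced subgraph of $P_4$,
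and if $X$ or $Y$ is such a graph, then $G$ is perfect.
Hence we can assume that $X$ is a forest, $Y$ is an antiforest, and neither is $P_4$.

Apart from $P_4$, $Z_1$ and $K_1\cup P_3$, every graph on at most four vertices
is complete multipartite or a disjoint union of complete graphs.
A complete multipartite forest is edgeless or a star,
and a forest which is a disjoint union of complete graphs has no component on more than two vertices.
Applying these facts to $X$ and to $\overline Y$, we are left with six cases.

\begin{enumerate}
\item \emph{$Y$ is an induced subgraph of some $K_{m\times2}$.}
We apply Theorem~\ref{main} with $s=2$.

\item \emph{$X$ is an induced subgraph of some $mK_2$.}
We apply Theorem~\ref{mainDual}.

\item \emph{$X$ is an induced subgraph of some $K_{1,t}$.}
For every vertex $v$, the complement of $G[N(v)]$ is $\{\overline Y,K_t\}$-free.
By item~(1) of Theorem~\ref{mainSplit} with $s=1$ and $m=t$,
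the set $N(v)$ contains a clique of size at least $|N(v)|/C$.
Thus $G$ has maximum degree at most $C\omega(G)$.

\item \emph{$Y$ is an induced subgraph of some $K_1\cup K_t$.}
For every vertex $v$, the non-neighbours of $v$ induce an $\{X,K_t\}$-free graph.
By Theorem~\ref{GS}, the graph $G-N(v)$ has bounded chromatic number.
The graphs $G-N(v)$, for $v$ in a maximum clique, cover $V(G)$, and the linear bound follows.

\item \emph{$Y$ is $Z_1$.}
Every component of $G$ is complete multipartite, and so perfect,
or it is $\{X,K_3\}$-free, and so of bounded chromatic number by Theorem~\ref{GS}.

\item \emph{$X$ is $K_1\cup P_3$.}
The graph $\overline G$ is $Z_1$-free.
Hence $G$ is a join of graphs, each of which is a disjoint union of complete graphs or is $3K_1$-free.
The former are perfect, and the latter satisfy a linear bound by case~(3).
Both $\chi$ and $\omega$ are additive under joins, so the bound extends to $G$. \qedhere
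\end{enumerate}
\end{proof}

\end{document}
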